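# A short proof of the matrix-norm formula for the number of overlap-free words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jungers, Protasov and Blondel proved that the number of overlap-free binary words of length $n$ is, up to constant factors, the norm of a product of two $20\times20$ matrices, taken in the order of the binary digits of $n-1$. We give a short proof, checkable by hand, that uses one change of variables and one test vector. Like the original, it starts from Cassaigne's recurrence. An appendix shows how to avoid that recurrence as well.

## 1. The theorem and previous work

An *overlap* is a word of length $2r+1$ with period $r\ge1$. Let $u_n$ be the number of words of length $n$ over $\{a,b\}$ that have no overlap as a factor.

Define $10\times10$ matrices $B,C,D$ by their action on $x\in\mathbb R^{10}$:

$$
\begin{array}{c|c|c|c}
i&(Bx)_i&(Cx)_i&(Dx)_i\\\hline
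1&x_8+2x_9+x_{10}&2x_8+4x_9+2x_{10}&x_8+2x_9+x_{10}\\
2&0&x_3+x_4+x_6+x_7&x_3+x_4+x_6+x_7\\
3&x_6+x_7&x_6+x_7+x_8+x_9&x_8+x_9\\
4&x_3+x_4&x_3+x_4&0\\
5&0&0&x_1+2x_2+x_5\\
6&0&x_2+x_5&x_3+x_6\\
7&0&x_1+x_2&0\\
8&x_5&2x_6&x_8\\
9&x_2&x_3&0\\
10&x_1&0&0
\end{array}
$$

These are the matrices $B_1,C_1,D_1$ of [5]. Put

$$
A_0=\begin{pmatrix}C&0\\D&B\end{pmatrix},\qquad
A_1=\begin{pmatrix}D&B\\0&C\end{pmatrix},\qquad
A(n)=A_{d_1}\cdots A_{d_k},
$$

where $d_k\dots d_1$ is the binary expansion of $n-1$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

**Theorem** (Jungers, Protasov, Blondel [5, Theorem 2]). *For every matrix norm, $u_n\asymp\|A(n)\|$ for $n\ge1$.*

**Previous work.** Restivo and Salemi [6] proved that $u_n$ grows at most polynomially. Cassaigne [2] found an exact recurrence and showed that the lower and upper growth exponents $\alpha,\beta$ differ. The theorem above identifies these exponents, and the typical exponent, with joint spectral characteristics of $A_0,A_1$ (see Section 3). Guglielmi and Protasov [4] used this to determine $\alpha=1.2735\ldots$ and $\beta=1.3322\ldots$ exactly. Other repetition-free languages are treated in [1].

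The only previous proof of the theorem that I know is that of [5, Appendix B]. Starting from Cassaigne's $30$-dimensional recurrence, it:

- constructs an invariant cone larger than the positive orthant and applies a norm-comparison lemma for cones;
- expands the off-diagonal block of a $30\times30$ product and bounds it by a geometric series, using convergence to a Perron eigenvector and the estimate $\rho(A_1)>2.42$;
- computes $64$ vectors of dimension $20$ to place them inside the cone.

**What is new.** The statement is unchanged. Two observations replace all three steps.

1. A change of variables absorbs the ten extra coordinates of the recurrence, so there is no error term to estimate.
2. One vector $q$ with $A_0q,A_1q\ge\frac32q$ gives all the required norm comparisons.

The proof uses no cone construction, spectral theory or limit. From [5] I keep the inequality $u_{n+1}\le2u_n$ and the idea of allowing negative entries in auxiliary vectors.

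## 2. The proof

All norms are equivalent, so let $\|\cdot\|$ be the sum of the absolute values of the entries, for both vectors and matrices. Inequalities are entrywise, and $\mathbf 1$ is the all-ones vector. A *product* means a finite, possibly empty, product of copies of $A_0$ and $A_1$.

Call $x\in\mathbb R^{10}$ *good* if $x\ge0$ and $x_2,x_3,x_4,x_6>0$. Call a vector of $\mathbb R^{20}$ good if both its halves are good.

**Lemma 1.**

(a) *For each fixed good $x\in\mathbb R^{20}$, we have $\|Mx\|\asymp\|M\|$ uniformly over all products $M$.*

(b) *For every product $M$, the vector $M\mathbf 1$ is good.*

*Proof.* Define $p$ by the first row below. The other two rows follow from the table in Section 1.

$$
\begin{array}{r|rrrrrrrrrr}
p&-48&48&16&30&-1&30&-1&-2&-1&-32\\\hline
Cp&-72&75&26&46&0&47&0&60&16&0\\
(B+D)p&-72&75&26&46&47&46&0&-3&48&-48
\end{array}
$$

Both rows are at least $\frac32p$. Thus $q=(p,p)$ satisfies $A_0q,A_1q\ge\frac32q$. The matrices are nonnegative, so every product $M$ of length $j$ satisfies

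$$Mq\ge(3/2)^j q.\tag{1}$$

The entries of $p$ sum to $39$, so $\mathbf 1^TMq\ge0$.

Outside positions $2,3,4,6$, the entries of $p$ are at most $-1$. Hence for good $x$ there is $K>0$ with $Kx\ge\mathbf 1+q$. Then

$$\|M\|\le\mathbf 1^TM(\mathbf 1+q)\le K\|Mx\|\le K\|x\|\,\|M\|,$$

which proves (a). Part (b) follows from (1) and $48\,M\mathbf 1\ge Mq$. ∎

Let $w=(1,2,2,2,1,2,2,1,2,1)^T$.

**Lemma 2.** *There are vectors $0\le U_n\le W_n$ in $\mathbb R^{10}$, for $n\ge9$, such that $u_n=w^TU_n$, the vectors $U_9,\dots,U_{17}$ are good, and*

$$
\begin{aligned}
U_{2n-1}&\ge CU_n,&\qquad U_{2n}&\ge DU_n+BU_{n+1},\\
W_{2n-1}&\le CW_n,& W_{2n}&\le DW_n+BW_{n+1}.
\end{aligned}\tag{2}
$$

*Proof.* Cassaigne's recurrence [2], in the coordinates of [5, Appendix A] and indexed by word length, is as follows. There are nonnegative vectors $U_n\in\mathbb R^{10}$ and $V_n\in\mathbb R^5$ such that, for $n\ge9$, we have $u_n=w^TU_n$ and

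$$
\begin{aligned}
U_{2n-1}&=CU_n+C_2V_n,&\qquad V_{2n-1}&=C_4V_n,\\
U_{2n}&=DU_n+BU_{n+1}+B_2V_{n+1},& V_{2n}&=0,
\end{aligned}
$$

where

$$
\begin{aligned}
B_2v&=(0,0,v_4+v_5,v_2+v_3,0,0,0,0,v_1,0),\\
C_2v&=(0,0,0,0,0,0,0,2v_4,v_2,0),\\
C_4v&=(v_2+v_3+v_4+v_5,\ v_4+v_5,\ v_2+v_3,\ v_1,\ v_1).
\end{aligned}
$$

The initial vectors $U_9,\dots,U_{17}$ are good, since their coordinates $2,3,4,6$ are

$$
\begin{gathered}
(4,4,2,2),\ (4,4,2,2),\ (4,4,2,4),\ (4,6,4,2),\ (6,6,2,2),\\
(6,4,4,2),\ (6,4,4,6),\ (6,8,6,4),\ (10,6,6,4).
\end{gathered}
$$

Dropping the $V$-terms gives the first line of (2). For the second line, put

$$Ev=(0,v_1,v_2,v_3,0,v_4,v_5,0,0,0),\qquad W_n=U_n+EV_n.$$

Substituting $x=Ev$ in the table of Section 1 gives $BE=B_2$ and $CE=C_2+EC_4$. Therefore

$$W_{2n-1}=CW_n,\qquad W_{2n}=DU_n+BW_{n+1}\le DW_n+BW_{n+1}.\qquad∎$$

**Proof of the Theorem.** For $n\ge9$ put $z_n=(U_n,U_{n+1})$ and $Z_n=(W_n,W_{n+1})$. Prefixes of overlap-free words are overlap-free, so $u_{n+1}\le2u_n$. Since $\mathbf 1\le w\le2\cdot\mathbf 1$, this gives

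$$\tfrac12u_n\le\|z_n\|\le3u_n.\tag{3}$$

By (2) and the definition of $A(n)$, for $d\in\{0,1\}$ and $n\ge9$,

$$z_{2n-1+d}\ge A_dz_n,\qquad Z_{2n-1+d}\le A_dZ_n,\qquad A(2n-1+d)=A_dA(n).$$

Given $n\ge9$, iterate $n\mapsto\lceil n/2\rceil$ until reaching some $m\in\{9,\dots,16\}$. With $M=A_{d_1}\cdots A_{d_{k-4}}$ we obtain

$$Mz_m\le z_n\le Z_n\le MZ_m,\qquad \|A(n)\|=\|M\,A(m)\mathbf 1\|.$$

The finitely many vectors $z_m$, $Z_m$, $A(m)\mathbf 1$ with $9\le m\le16$ are good, by Lemmas 2 and 1(b). So Lemma 1(a) and (3) give

$$u_n\asymp\|z_n\|\asymp\|M\|\asymp\|A(n)\|.\tag{4}$$

For $n\le8$, both $u_n$ and $\|A(n)\|$ are positive, so these values affect only the constants. ∎

**Remarks on the arXiv version of [5].** Its initial vectors $y_{n-1}$ are printed in the order $(U_n,V_n,U_{n+1},V_{n+1})$, whereas its matrices act on $(U_n,U_{n+1},V_n,V_{n+1})$. The values above are read accordingly.

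Also, the eighth coordinate of $U_{2^j}$ vanishes for all $j\ge4$, so Lemma 5 of that version needs adjusting at index $127$. The eighth coordinate of $A(2^j)\mathbf 1$ is positive. Thus no entrywise bound $z_n\ge cA(n)\mathbf 1$ with $c>0$ holds, which is why we use a signed vector.

## 3. The growth exponents

For completeness we deduce Theorems 3 and 5 of [5] by standard arguments. The numerical estimates in [4, 5] are separate computations on $A_0,A_1$ and are not repeated here.

Let $\lambda_j$ and $\Lambda_j$ be the least and greatest norms of products of length $j$. Both sequences are submultiplicative. By Fekete's lemma, the lower and joint spectral radii satisfy

$$\check\rho:=\lim\lambda_j^{1/j}=\inf\lambda_j^{1/j},\qquad \hat\rho:=\lim\Lambda_j^{1/j}=\inf\Lambda_j^{1/j}.$$

Both are at least $1$, because products are nonzero integer matrices. For independent uniform random digits, $\|A_{d_1}\cdots A_{d_j}\|^{1/j}$ converges almost surely to a constant $\bar\rho$, by the Furstenberg–Kesten theorem [3].

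**Corollary.** *Put $\alpha=\log_2\check\rho$, $\beta=\log_2\hat\rho$, $\sigma=\log_2\bar\rho$ and $I_k=\{2^{k-1}+1,\dots,2^k\}$.*

1. *The minimum and maximum of $\log u_n/\log n$ on $I_k$ tend to $\alpha$ and $\beta$ respectively. For uniformly random $n\in I_k$, this ratio tends to $\sigma$ in probability.*
2. *We have $u_n\ge cn^\alpha$ for some $c>0$, and $\max_{n\in I_k}u_nn^{-\beta}\asymp1$.*

*Proof.* For $k\ge4$, as $n$ runs over $I_k$, the string $d_1\dots d_{k-4}$ takes every value exactly eight times. So part 1 follows from (4). Part 2 follows from (4) and the bounds $\lambda_j\ge\check\rho^{\,j}$ and $\Lambda_j\ge\hat\rho^{\,j}$, once we show that $\Lambda_j=O(\hat\rho^{\,j})$.

Draw an edge $r\to s$ when $(A_0+A_1)_{rs}>0$. The two copies of $C$ give the closed walk $1,8,6,2,4,3,9,3,7,1$ and its translate by $10$. Together with the walks

$$11\to8,\quad 1\to10\to11,\quad 6\to5\to1,\quad 16\to15\to1,\quad 11\to20\to11,$$

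they show that the graph is strongly connected. Hence for all $r,s$ some product $N$ of length at most $19$ has $N_{sr}\ge1$. For every product $M$ of length $j$,

$$M_{rs}\le(MN)_{rr}\le\lim_{t\to\infty}\|(MN)^t\|^{1/t}\le\hat\rho^{\,j+19}.\qquad∎$$

## Appendix. Lemma 2 without Cassaigne's recurrence

Section 2 is complete as it stands. However, Lemma 2 asks only for inequalities, and these can be proved directly. The decomposition below is that of Restivo and Salemi [6], as refined by Cassaigne [2]. We assume only Thue's lemma [7]: *if $y$ is overlap-free, then so is $\mu(y)$, where $\mu$ is the morphism $a\mapsto ab$, $b\mapsto ba$.*

**Types.** Call a word *almost overlap-free* if all its proper factors are overlap-free. Up to exchanging the letters, such a word of length at least $5$ begins with $aba$, $abb$, $aaba$ or $aabb$. Its *left type* is $1,2,3$ or $4$ accordingly. Its *right type* is the left type of its reversal.

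For $n\ge5$, let $U_n$ and $W_n$ be the $4\times4$ matrices counting, respectively, the overlap-free and the almost overlap-free words of length $n$ by their two types. Reversal shows that they are symmetric. Identify a symmetric matrix with the vector of its entries in positions

$$11,\ 12,\ 13,\ 14,\ 22,\ 23,\ 24,\ 33,\ 34,\ 44.$$

Then $0\le U_n\le W_n$ and $u_n=w^TU_n$.

**Children.** Let $y$ be almost overlap-free with $|y|\ge5$. A *child* of $y$ is obtained from $\mu(y)$ by keeping, deleting or flipping the outermost letter at each end. Flipping, that is, replacing the letter by the other one, is allowed only at an end where $y$ has type $3$. The new type at that end is:

$$
\begin{array}{c|cccc}
\text{old type}&1&2&3&4\\\hline
\text{keep}&2&2&1&1\\
\text{delete}&4&3&1&1\\
\text{flip}&-&-&3&-
\end{array}
$$

So the length-preserving operations act on type counts by $Ps=(s_3+s_4,\,s_1+s_2,\,s_3,\,0)$, and deletion acts by $Qs=(s_3+s_4,\,0,\,s_2,\,s_1)$. If a symmetric matrix $X$ counts parents of length $n$, their children of lengths $2n$, $2n-1$, $2n-2$ are counted with multiplicity by

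$$PXP^T,\qquad PXQ^T+QXP^T,\qquad QXQ^T.$$

In our ten coordinates these three maps are exactly $D$, $C$ and $B$. The two lines of (2) therefore follow from the two claims below, and the first line holds for all $n\ge5$.

A *double* is an occurrence of $aa$ or $bb$. The *interior* of a word omits its first and last letters. In $\mu(y)$ every double straddles two of the blocks $ab,ba$, so any two doubles start an even distance apart.

**Claim A.** *A child $x$ of an overlap-free word $y$ is overlap-free, and it determines $y$ and the operations used.*

The interior of $y$ contains $ab$ or $ba$, so the interior of $x$ contains a double. This fixes the block boundaries. The inner letter of each end block is untouched, so $y$ and the operations are determined.

By Thue's lemma, an overlap in $x$ must contain a flipped letter. By symmetry we may assume that it is a prefix of $x=bbabbaab\cdots$. These letters exclude the periods $1,2,3,4$. A period of at least $5$ would repeat $bbabb$ in the interior of $x$, giving two doubles of $\mu(y)$ at distance $3$. This is impossible.

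**Claim B.** *Every almost overlap-free word $x$ with $|x|\ge17$ is a child of an almost overlap-free word.*

Consecutive doubles in the interior of $x$ start an even distance apart. Indeed, up to exchanging the letters:

- distance $1$ gives $aaa$;
- distance $3$ gives $aabaa$, which extends in $x$ to a word containing $aaa$ or to the overlap $baabaab$;
- distance at least $5$ gives $ababa$.

Cut $x$ at every other gap, choosing the parity that splits all interior doubles. Every piece except the first and last is then $ab$ or $ba$. Hence $x$ arises from some $\mu(y)$, with $|y|\ge9$, by keeping, deleting or flipping the end letters.

Suppose an end is flipped, say the first piece is $bb$. Avoiding $bbb$, $babab$ and $bbabbab$ forces the next three pieces to be $ab$, $ba$, $ab$. So $y$ begins with $aaba$, and the flip is allowed.

Finally, suppose a proper factor $f$ of $y$ is an overlap of period $r$. By symmetry, assume it omits the last letter of $y$. Then $\mu(f)$ without its first letter is a proper factor of $x$, with length $4r+1$ and period $2r$. This contradiction shows that $y$ is almost overlap-free.

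**Initial values.** The following words are overlap-free. Their types are shown in parentheses.

$$
\begin{array}{c|lll}
5&abaab\ (12)&ababb\ (13)&abbaa\ (24)\\
6&ababba\ (12)&abaabb\ (14)&abbabb\ (23)\\
7&abaabba\ (12)&ababbaa\ (14)&abbabaa\ (23)\\
8&ababbaab\ (12)&abaabbaa\ (14)&abbaabaa\ (23)\\
9&abaabbaab\ (12)&ababbaabb\ (14)&abbaababb\ (23)
\end{array}
$$

Thus $x_2$, $x_3+x_4$, $x_3+x_6$ and $x_6+x_7$ are positive for each $x\in\{U_5,\dots,U_9\}$. For any two such vectors $x,x'$, the table in Section 1 shows that $Cx$ and $Dx+Bx'$ are good. By the first line of (2), the vectors $U_9,\dots,U_{17}$ are good. This proves Lemma 2. ∎

## References

1. V. D. Blondel, J. Cassaigne, R. M. Jungers, *On the number of $\alpha$-power-free binary words for $2<\alpha\le7/3$*, Theoret. Comput. Sci. 410 (2009), 2823–2833.
2. J. Cassaigne, *Counting overlap-free binary words*, STACS 93, Lecture Notes in Comput. Sci. 665 (1993), 216–225.
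3. H. Furstenberg, H. Kesten, *Products of random matrices*, Ann. Math. Statist. 31 (1960), 457–469.
4. N. Guglielmi, V. Yu. Protasov, *Exact computation of joint spectral characteristics of linear operators*, Found. Comput. Math. 13 (2013), 37–97; arXiv:1106.3755.
5. R. M. Jungers, V. Yu. Protasov, V. D. Blondel, *Overlap-free words and spectra of matrices*, Theoret. Comput. Sci. 410 (2009), 3670–3684; arXiv:0709.1794. Numbering and comparisons refer to the arXiv version.
6. A. Restivo, S. Salemi, *Overlap-free words on two symbols*, in Automata on Infinite Words, Lecture Notes in Comput. Sci. 192 (1985), 198–206.
7. A. Thue, *Über die gegenseitige Lage gleicher Teile gewisser Zeichenreihen*, Kra. Vidensk. Selsk. Skrifter I. Mat.-Nat. Kl. 1 (1912), 1–67. See also M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983, §2.2.
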